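\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ppar}[1]{\par\addvspace{\medskipamount}\noindent{\bfseries #1.}\enspace\ignorespaces}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Tur\'an theorem for the whole spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Tang, and Zhang proved that the squared positive eigenvalues of an $n$-vertex $K_{r+1}$-free graph sum to at most $(1-1/r)^2n^2$. We prove that the same bound holds after adding the squares of all negative eigenvalues except the $Cr$ smallest, where $C$ is an absolute constant. The number of exceptions is optimal up to the value of $C$. For $r\ge1000$ we also prove the sharp inequality
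\[
\sum_{i=1}^n f(\lambda_i)\le f\Bigl(n-\frac nr\Bigr)+(r-1)f\Bigl(-\frac nr\Bigr)+(n-r)f(0)
\]
for every convex function $f$ with convex derivative. The main new ingredient is a lower bound on the variance of the Caro--Wei random partition.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. A graph $G=(V,E)$ has $n$ vertices, $m$ edges, degrees $d_G(v)$, adjacency matrix $A$, and eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. We fix an integer $r\ge2$ and write $\sigma=1-\frac1r$ and $x_+=\max\{x,0\}$.

If $G$ is $K_{r+1}$-free, then $2m\le\sigma n^2$ by Tur\'an's theorem \cite{Turan} and $\lambda_1\le\sigma n$ by Wilf's theorem \cite{Wilf}. Settling a conjecture of Elphick and Wocjan (see \cite{ELW}), Liu, Tang, and Zhang \cite{LTZ} strengthened both bounds to
\begin{equation}\label{eq:LTZ}
s^+(G):=\sum_{\lambda_i>0}\lambda_i^2\le\sigma^2n^2 .
\end{equation}
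Jayarajan, Kannan, Pragada, and Roy \cite{JKPR} then proved a vertex-localized version and determined its equality cases. In a parallel line of work, Bollob\'as and Nikiforov \cite{BN} conjectured a bound on $\lambda_1^2+\lambda_2^2$ in terms of $m$; see \cite{ZY} for an account of its recent resolution.

These spectral strengthenings of Tur\'an's theorem concern the positive eigenvalues. When $r\mid n$, however, the Tur\'an graph $T_r(n)$ is also very special on the negative side. Its spectrum consists of $\sigma n$, of $r-1$ copies of $-n/r$, and of $n-r$ zeros. A general graph may have linearly many negative eigenvalues. Our first result shows that all but $O(r)$ of them can be added to the left side of \eqref{eq:LTZ}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $r\ge2$, every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies
\[
s^+(G)+\sum_{\substack{i\le n-Cr\\ \lambda_i<0}}\lambda_i^2\le\Bigl(1-\frac1r\Bigr)^2n^2 .
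\]
\end{theorem}

For $r\mid n$ the Tur\'an graph attains equality, and it shows that at least $r-1$ eigenvalues must be left out. So the number of exceptions has the right order. It cannot always be reduced to $r-1$, since for $r=2$ the pentagon has $\sum_{i\le4}\lambda_i^2>7>25/4$.

Tur\'an's theorem and \eqref{eq:LTZ} bound $\sum_if(\lambda_i)$ for $f(x)=x^2$ and for $f(x)=x_+^2$. Wilf's theorem is the corresponding bound for $f(x)=(x-\sigma n)_+^2$. For large $r$, our second result shows that these are three instances of one comparison between spectra.

\begin{theorem}\label{thm:convex}
Let $r\ge1000$, and let $f\colon\mathbb R\to\mathbb R$ be differentiable, with $f$ and $f'$ both convex. Then every $K_{r+1}$-free graph on $n$ vertices satisfies
\begin{equation}\label{eq:convex}
\sum_{i=1}^nf(\lambda_i)\le f(\sigma n)+(r-1)f\Bigl(-\frac nr\Bigr)+(n-r)f(0).
\end{equation}
\end{theorem}

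Again $T_r(n)$ attains equality when $r\mid n$. For example, it then maximizes $\tr e^{cA}$ for all $c>0$ simultaneously. Neither convexity assumption can be dropped. For $f(x)=-x^2$ the edgeless graph violates \eqref{eq:convex}. For $f(x)=\sqrt{1+x^2}$ the right side is $O(n)$, whereas a random subgraph of $T_r(n)$ gives order $n^{3/2}$.

We expect Theorem~\ref{thm:convex} to hold for every $r\ge2$, but we have not proved it for $r<1000$. In Theorem~\ref{thm:main} we leave out $1000r$ eigenvalues when $r\ge1000$ and seven when $r=2$. The remaining values of $r$ are handled by compactness, so we do not obtain a numerical value of $C$.

\subsection{Overview of the proof}
For an integer $k\ge1$ and a real number $a\ge0$, put
\[
\Theta_{k,a}(G)=\sum_{i>n-k}(-\lambda_i-a)_+^2 ,
\]
where, as always, $1\le i\le n$. The left side in Theorem~\ref{thm:main} equals $2m-\Theta_{Cr,0}(G)$. For large $r$, both theorems follow from the next statement.

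\begin{theorem}\label{thm:shift}
Let $r\ge1000$, $k=1000r$, and $a\ge0$. Every $K_{r+1}$-free graph satisfies
\[
2m-\Theta_{k,a}(G)\le\sigma n^2-(r-1)\Bigl(\frac nr-a\Bigr)_+^2 .
\]
\end{theorem}

The proof of \eqref{eq:LTZ} works with the entrywise square of the positive part of $A$, and gives no control on how the negative square energy is distributed. We instead test $A$ against a positive semidefinite matrix of small rank and small trace. This matrix is built from the random partition used in \cite{LTZ}, which goes back to Caro \cite{Caro} and Wei \cite{Wei}.

\begin{definition}[Caro--Wei process]
Order $V$ uniformly at random and let $S_0=V$. While $S_i\neq\varnothing$, let the \emph{pivot} $x_i$ be its earliest vertex, let $S_{i+1}$ consist of the neighbors of $x_i$ in $S_i$, and call $B_i=S_i\setminus S_{i+1}$ a \emph{block}. Let $\kappa_{uv}$ be the probability that $u$ and $v$ lie in the same block, and put $q_{uv}=1-\kappa_{uv}$.
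\end{definition}

The pivots are pairwise adjacent, so a $K_{r+1}$-free graph is cut into at most $r$ blocks. We use the \emph{harmonic bound} of \cite[Section~3]{LTZ}: every $K_{r+1}$-free graph satisfies
\begin{equation}\label{eq:harmonic}
2\sum_{uv\in E}\frac1{q_{uv}}\le\sigma n^2 .
\end{equation}

\ppar{Normalization}
Give each vertex mass $r/n$, so that the parts of a balanced partition have mass $1$. We write $|S|$ for the mass of $S\subseteq V$ and $\int_v$ for $\frac rn\sum_v$. Inner products and norms of vectors and matrices are taken in $L^2$ of this measure. A matrix $F$ acts by $(Fx)_u=\int_vF_{uv}x_v$, so its eigenvalues are scaled by $r/n$, and $\tr F=\int_vF_{vv}$.

Let $J$ be the all-ones matrix and $H=J-A$. We write $u\sim v$ if $H_{uv}=1$, that is, if $u$ and $v$ are equal or \emph{non}adjacent in $G$. Put $D_v=\int_uH_{uv}$ and
\[
\tau=r(r-1)-\norm A^2,\qquad \beta=\ip A\kappa,\qquad \Delta=\E\sum_i|B_i|^2-r .
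\]
Thus $\tau$ measures the deficit in Tur\'an's theorem, $\beta$ measures the edges inside blocks, and $\Delta$ measures the imbalance of the blocks. We will see that $\tau=\beta+\Delta$.

\ppar{A variance estimate for the Caro--Wei process}
Our test matrix is the average of the same-block indicator matrices of $1000$ independent runs, projected away from the all-ones vector. Edges inside blocks reduce its correlation with $-A$. On the other hand, averaging reduces its squared norm by nearly the total variance
\[
Z=\int_{u,v}\kappa_{uv}q_{uv}.
\]
The second effect compensates for the first if $Z$ is a little more than $(1+2/r)\beta$, up to a suitable multiple of $\Delta$. By \eqref{eq:harmonic}, the edges of $G$ contribute at least $\beta-\Delta$ to $Z$, which is just too little. The key lemma supplies the rest from the nonedges.

\begin{lemma}\label{lem:variance}
If $G$ is $K_{r+1}$-free and $D_v\le2$ for every $v$, then
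\[
\int_{u\sim v}\kappa_{uv}q_{uv}\ge\beta-272\Delta ,
\]
where the integral is over ordered pairs.
\end{lemma}

To prove it we run the process in continuous time. If $D_v$ exceeds $1$, then the surviving non-neighborhood of $v$ needs some time to shrink, and meanwhile $v$ may become the pivot of an oversized block. This bounds all the error terms by multiples of $\Delta$.

\ppar{Small clique numbers}
For fixed $r\ge3$, suppose that no bounded number of exceptions suffices in Theorem~\ref{thm:main}, and pass to a graph limit. An identity refining the argument of \cite{LTZ} shows that the limit has the Tur\'an density. Near that density, a stability theorem of Balogh, Clemen, Lavrov, Lidick\'y, and Pfender \cite{BCLLP} gives a test matrix of rank $r-1$.

\subsection{Organization}
Section~\ref{sec:variance} proves Lemma~\ref{lem:variance}. Section~\ref{sec:large} deduces Theorems~\ref{thm:shift} and~\ref{thm:convex}. Section~\ref{sec:small} treats small $r$ and completes the proof of Theorem~\ref{thm:main}.

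\section{Proof of the variance estimate}\label{sec:variance}

In this section $G$ is $K_{r+1}$-free. We generate the random order by giving the vertices independent exponential clocks of rate $r/n$. A vertex is \emph{alive} until it is put into a block. Let $S(t)$ be the set of vertices alive at time $t$, and let $T_v$ be the time at which $v$ is removed. Each living vertex becomes a pivot at rate $r/n$. Hence, for every function $\phi$,
\begin{equation}\label{eq:rate}
\E\sum_i\phi(x_i,S_i)=\E\int_0^\infty\Bigl(\int_{u\in S(t)}\phi(u,S(t))\Bigr)dt .
\end{equation}

A \emph{cherry} is an ordered triple $(v,u,w)$ with $v\sim u$, $u\sim w$, and $vw\in E$. Set $\pi(v,u,w)=\E\min\{T_v,T_u,T_w\}$ for cherries, and $\pi=0$ for all other triples. Define
\[
b_v=\int_{u,w}\pi(v,u,w),\qquad c_u=\int_{v,w}\pi(v,u,w),\qquad \mu_u=\int_v\kappa_{uv}.
\]
Thus $\mu_u$ is the expected mass of the block containing $u$.

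The first lemma is the bad-triangle accounting of Ailon, Charikar, and Newman \cite{ACN}. Its last identity is an averaged form of F\"uredi's stability argument \cite{Furedi}.

\begin{lemma}\label{lem:cherries}
For $vw\in E$ and for $u\sim v$, respectively, we have
\begin{equation}\label{eq:cherries}
\kappa_{vw}=\int_u\pi(v,u,w),\qquad q_{uv}=\int_w\bigl(\pi(v,u,w)+\pi(u,v,w)\bigr).
\end{equation}
Consequently $\int_vb_v=\int_uc_u=\beta$, and
\begin{equation}\label{eq:identities}
h_u:=\int_{v:\,v\sim u}q_{uv}=b_u+c_u,\qquad \mu_u=D_u-c_u,\qquad \tau=\beta+\Delta .
\end{equation}
\end{lemma}

\begin{proof}
The ends of an edge $vw$ share a block exactly when some $u$ with $u\sim v$ and $u\sim w$ becomes a pivot while all three vertices are alive. If $u\sim v$, then $u$ is removed strictly before $v$ exactly when some $w$ with $w\sim u$ and $vw\in E$ becomes a pivot while all three are alive. By \eqref{eq:rate}, these events have probabilities $\int_u\pi(v,u,w)$ and $\int_w\pi(v,u,w)$. This proves \eqref{eq:cherries}.

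Integrating \eqref{eq:cherries} gives the formulas for $\beta$ and $h_u$, and also $\mu_u=(D_u-h_u)+b_u=D_u-c_u$. The last identity follows because $\int_u\mu_u=r+\Delta$ and $\int_uD_u=r+\tau$.
\end{proof}

We next distribute $\Delta$ among the vertices. Let $d_v(t)$ be the mass of $\{u\in S(t):u\sim v\}$, which is the mass of the block created if $v$ becomes a pivot at time $t$. Put
\[
\Delta_v=\E\int_0^{T_v}(d_v(t)-1)^2\,dt .
\]
There are at most $r$ blocks and their total mass is $r$, so \eqref{eq:rate} gives
\begin{equation}\label{eq:Delta}
\int_v\Delta_v=\E\sum_i(|B_i|-1)^2\le\Delta .
\end{equation}
In particular $\Delta\ge0$.

\begin{lemma}\label{lem:drift}
Suppose that $D_u\le2$ for all $u$. Then every vertex $v$ satisfies
\[
|D_v-1|\le4\sqrt{2\Delta_v},\qquad b_v\le5\sqrt{2\Delta_v},\qquad \E T_v\le\tfrac43(1+\Delta_v).
\]
\end{lemma}

\begin{proof}
While $v$ is alive it is removed at rate $d_v(t)$, and it is removed exactly once. By the proof of Lemma~\ref{lem:cherries}, the expected value of $d_v$ just before this happens is $D_v-b_v$. Thus \eqref{eq:rate} yields
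\[
\E\int_0^{T_v}d_v(t)\,dt=1,\qquad \E\int_0^{T_v}d_v(t)^2\,dt=D_v-b_v\le2 .
\]
The first identity and the inequality $d+(d-1)^2\ge\frac34$ give the bound on $\E T_v$. Write $\varepsilon=D_v-1$. Subtracting the two identities and applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:eps-b}
|\varepsilon-b_v|=\Bigl|\E\int_0^{T_v}d_v(t)(d_v(t)-1)\,dt\Bigr|\le\sqrt{2\Delta_v}.
\end{equation}
As $b_v\ge0$, both remaining claims follow once we show that $\varepsilon\le4\sqrt{2\Delta_v}$.

Suppose otherwise. Then $\varepsilon>0$, and $b_v\le\frac54\varepsilon$ by \eqref{eq:eps-b}. Let $\gamma$ be the measure of the set of pairs $(u,w)$ for which $(v,u,w)$ is a cherry. The vertices of such a cherry all stay alive until a clock rings in a set of mass at most $D_v+D_u+D_w\le6$. Hence $\pi(v,u,w)\ge\frac16$, and therefore
\[
\gamma\le6b_v\le\tfrac{15}2\varepsilon .
\]

We have $\Pr(T_v>t)\ge e^{-D_vt}\ge1-2t$. If $v$ is alive at time $t$ and a vertex $u\sim v$ is not, then the clock of $w$ has rung for some cherry $(v,u,w)$. A union bound gives $\E[(D_v-d_v(t))\one_{T_v>t}]\le\gamma t$. It follows that
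\[
\E\bigl[(d_v(t)-1)\one_{T_v>t}\bigr]\ge\varepsilon(1-2t)-\gamma t\ge\varepsilon\bigl(1-\tfrac{19}2t\bigr).
\]
By Cauchy--Schwarz,
\[
\Delta_v\ge\varepsilon^2\int_0^{2/19}\bigl(1-\tfrac{19}2t\bigr)^2dt=\frac{2\varepsilon^2}{57}>\frac{\varepsilon^2}{32},
\]
which contradicts $\varepsilon>4\sqrt{2\Delta_v}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
All blocks have mass at most $2$. By Jensen's inequality and \eqref{eq:Delta},
\[
\norm{\mu-\one}^2\le\E\sum_i|B_i|(|B_i|-1)^2\le2\Delta .
\]
Together with Lemma~\ref{lem:drift} and \eqref{eq:Delta}, this gives
\begin{equation}\label{eq:norms}
\norm{\mu-\one}\le\sqrt{2\Delta},\qquad \norm{D-\one}\le4\sqrt{2\Delta},\qquad \norm b\le5\sqrt{2\Delta}.
\end{equation}
Since $h=b+D-\mu$ by \eqref{eq:identities}, we obtain $\norm h^2\le200\Delta$.

Now use \eqref{eq:cherries}, the symmetry $\pi(v,u,w)=\pi(w,u,v)$, and the inequality $\kappa_{uv}+\kappa_{uw}\ge1-q_{uv}q_{uw}$. They give
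\begin{align*}
\int_{u\sim v}\kappa_{uv}q_{uv}
&=\int_{v,u,w}\pi(v,u,w)(\kappa_{uv}+\kappa_{uw})\\
&\ge\beta-\int_{v,u,w}\pi(v,u,w)\,q_{uv}q_{uw}
\ \ge\ \beta-\int_uh_u^2\,\E T_u .
\end{align*}
In the last step we used that $\pi(v,u,w)\le\E T_u$, and that $\pi$ vanishes unless $v\sim u$ and $w\sim u$. Finally $h_u\le D_u\le2$, so Lemma~\ref{lem:drift} gives
\[
\int_uh_u^2\,\E T_u\le\frac43\int_u(h_u^2+4\Delta_u)\le\frac43\cdot204\Delta=272\Delta .\qedhere
\]
\end{proof}

\section{From the variance estimate to the spectrum}\label{sec:large}

We bound $\Theta_{k,a}$ from below by a standard variational inequality. If $Y\succeq0$ has rank at most $k$, then, with eigenvalues measured in the normalized scale,
\begin{equation}\label{eq:test}
\Theta_{k,a}\ge-2\ip AY-2a\tr Y-\norm Y^2 .
\end{equation}
Indeed, if $y_1\ge y_2\ge\cdots\ge0$ are the eigenvalues of $Y$, then $-\ip AY\le-\sum_i\lambda_{n+1-i}y_i$ by the trace inequality for symmetric matrices. It remains to use $2xy-y^2\le x_+^2$ for $y\ge0$.

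\begin{proof}[Proof of Theorem~\ref{thm:shift}]
We first reduce to the case $D_v\le2$, working in the original scale. Put
\[
g(x)=\sigma x^2-(r-1)\Bigl(\frac xr-a\Bigr)_+^2 ,
\]
so that $g(0)=0$ and $g'(x)\ge2\sigma^2x$ for $x\ge0$. Suppose that the excess $2m-\Theta_{k,a}(G)-g(n)$ is positive. Replacing each vertex by $j$ independent copies, and $a$ by $ja$, multiplies the excess by $j^2$. So we may assume that it is at least $r^4$.

If $d_G(v)\le\sigma^2(n-\frac12)$, delete $v$. This lowers $2m$ by at most $g(n)-g(n-1)$, and by interlacing it does not increase $\Theta_{k,a}$. Hence the excess does not decrease. When no further deletion is possible, we still have $n^2\ge2m\ge r^4$, and every vertex satisfies
\[
D_v=\frac rn\bigl(n-d_G(v)\bigr)<2-\frac1r+\frac r{2n}\le2 .
\]
Moreover $a<n/r$, since otherwise Tur\'an's theorem makes the excess nonpositive.

Now pass to the normalized scale, multiplying $a$ by $r/n$ as well. Then $y:=1-a\in(0,1]$. We will reach a contradiction by proving
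\begin{equation}\label{eq:goal}
\Theta_{k,a}+\tau-(r-1)y^2\ge0 .
\end{equation}

Let $\widehat\kappa$ be the average of the same-block indicator matrices of $1000$ independent runs of the Caro--Wei process. Let $P$ be the orthogonal projection onto $\one^\perp$, and set $Y=P\widehat\kappa P$. Then $Y\succeq0$ has rank at most $1000r$, and $-\ip AY=\ip HY$. We estimate the three terms of \eqref{eq:test} in expectation. First,
\[
\E\tr Y=r-\frac{r+\Delta}r\le r-1 .
\]
Second, we have $\ip H\kappa=r+\Delta-\beta$. By \eqref{eq:norms},
\[
\ip D\mu=r+\tau+\Delta+\ip{D-\one}{\mu-\one}\le r+\tau+9\Delta .
\]
Using $\tau=\beta+\Delta$, we obtain
\begin{align*}
\E\ip HY&=\ip H\kappa-\frac2r\ip D\mu+\frac{(r+\tau)(r+\Delta)}{r^2}\\
&\ge r-1+\Delta-\beta-\frac{\beta+18\Delta}r .
\end{align*}
Third, $\norm\kappa^2=r+\Delta-Z$ and $\norm\mu^2\ge(r+\Delta)^2/r$, so
\[
\norm{P\kappa P}^2=\norm\kappa^2-\frac2r\norm\mu^2+\frac{(r+\Delta)^2}{r^2}\le r-1+\Delta-Z .
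\]
Since $\E\norm{Y-P\kappa P}^2\le\E\norm{\widehat\kappa-\kappa}^2=Z/1000$, it follows that
\[
\E\norm Y^2\le r-1+\Delta-0.999Z .
\]
Apply \eqref{eq:test} to $yY$ and take expectations. Because $2y-2ay-y^2=y^2$ and $r\ge1000$, the left side of \eqref{eq:goal} is at least
\begin{equation}\label{eq:almost}
(0.998-2y)\beta+(0.964+2y-y^2)\Delta+0.999y^2Z .
\end{equation}

It remains to bound $Z$. In the normalized scale, \eqref{eq:harmonic} says that $\int_{u,v}A_{uv}\kappa_{uv}/q_{uv}\le\tau$. Since $\kappa/q\ge\kappa+\kappa^2$, this implies $\int_{u,v}A_{uv}\kappa_{uv}^2\le\Delta$. So the edges of $G$ contribute at least $\beta-\Delta$ to $Z$. The contribution of the other pairs is nonnegative and, by Lemma~\ref{lem:variance}, at least $\beta-272\Delta$. Therefore
\[
Z\ge\beta-\Delta+\frac{\beta-272\Delta}{300},\qquad\text{and so}\qquad 0.999Z\ge1.0023\beta-1.91\Delta .
\]
Hence \eqref{eq:almost} is at least
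\[
(0.998-2y+1.0023y^2)\beta+(0.964+2y-2.91y^2)\Delta .
\]
The first coefficient is positive because $0.998\cdot1.0023>1$. The second is concave in $y$ and positive at $y=0$ and $y=1$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The right derivative $\psi$ of $f'$ is nonnegative and nondecreasing. On $[-n,n]$, the function $f$ differs by an affine function from
\[
\frac12\psi(-n)(x+n)_+^2+\frac12\int_{(-n,n]}(x-z)_+^2\,d\psi(z).
\]
Affine functions give equality in \eqref{eq:convex}, since $\sum_i\lambda_i=0$. It therefore suffices to treat $f(x)=(x-z)_+^2$.

If $z\ge0$, then $\lambda_i\le\sigma n$ gives $(\lambda_i-z)_+\le(1-\frac z{\sigma n})_+(\lambda_i)_+$. By \eqref{eq:LTZ}, the left side of \eqref{eq:convex} is at most $(\sigma n-z)_+^2$, as required.

If $z=-a<0$, then Theorem~\ref{thm:shift} gives
\begin{align*}
\sum_i(\lambda_i+a)_+^2&=2m+na^2-\sum_i(-\lambda_i-a)_+^2\\
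&\le\sigma n^2+na^2-(r-1)\Bigl(\frac nr-a\Bigr)_+^2\\
&=(\sigma n+a)^2+(r-1)\Bigl(a-\frac nr\Bigr)_+^2+(n-r)a^2 .\qedhere
\end{align*}
\end{proof}

\section{Small clique numbers}\label{sec:small}

We now show that for each fixed $r$ there is a $k$ with $2m-\Theta_{k,0}(G)\le\sigma^2n^2$ for all $K_{r+1}$-free graphs $G$. For $r=2$ we use the familiar fact that $\sum_i\lambda_i^3=0$.

\begin{lemma}\label{lem:triangle}
Every triangle-free graph satisfies $2m-\Theta_{7,0}(G)\le n^2/4$.
\end{lemma}

\begin{proof}
Let $\rho=2m/n^2$. We may assume $\frac14<\rho\le\frac12$. Put $p=\sqrt{\rho-1/4}$ and $\delta=\frac12-\rho$, so that $\rho^2=p^2+\delta^2$. Let $y_1\ge y_2\ge\cdots$ be the numbers $|\lambda_i|/n$ with $\lambda_i<0$, padded with zeros. Since $\lambda_1\ge\rho n$, we have $\sum_iy_i^3\ge\rho^3$ and $\sum_iy_i^2\le\rho-\rho^2$.

Suppose that $Q:=\sum_{i\le7}y_i^2<p^2$. As $\rho-\rho^2-p^2\le\delta$,
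\[
\rho^3\le y_1Q+y_7(\rho-\rho^2-Q)\le y_1p^2+y_7\delta .
\]
Cauchy--Schwarz and $y_1^2+6y_7^2<p^2$ now give $\rho^6<p^6+\frac16p^2\delta^2$. But
\[
\rho^6=(p^2+\delta^2)^3\ge p^6+3p^2\delta^2\rho^2\ge p^6+\tfrac3{16}p^2\delta^2,
\]
a contradiction.
\end{proof}

For $r\ge3$ we begin with graphs near the Tur\'an density. By \cite[Theorem~1.3]{BCLLP}, if $n\ge3r^2$ and $0\le\alpha\le10^{-7}r^{-12}$, then every $K_{r+1}$-free graph with at least $e(T_r(n))-\alpha n^2$ edges can be made $r$-partite by deleting $O_r(\alpha^{3/2})n^2$ edges.

\begin{lemma}\label{lem:near}
For each $r\ge3$ there is $\tau_r>0$ such that every $K_{r+1}$-free graph with $n\ge3r^2$ and $\tau\le\tau_r$ satisfies $2m-\Theta_{r-1,0}(G)\le\sigma^2n^2$.
\end{lemma}

\begin{proof}
In the normalized scale we must show that $\Theta_{r-1,0}\ge r-1-\tau$. The quoted theorem, with $\alpha=\tau/(2r^2)$, gives a partition $U_1,\dots,U_r$ such that
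\[
\beta_0:=\sum_i\int_{u,v\in U_i}A_{uv}=O_r(\tau^{3/2}).
\]
Since $\sum_i|U_i|^2\le\norm H^2+\beta_0$, we have $\sum_i(|U_i|-1)^2\le\tau+\beta_0$. If $\tau_r$ is small, then $\beta_0\le\tau/12$ and $|U_i|\ge\frac12$ for all $i$.

The matrix $Y=\sum_i|U_i|^{-1}\one_{U_i}\one_{U_i}^{\top}-J/r$ acts as an orthogonal projection of rank $r-1$, and $Y\one=0$. Thus $\norm Y^2=r-1$ and
\[
-\ip AY=\ip HY\ge r-2\beta_0-\frac{r+\tau}r .
\]
By \eqref{eq:test}, $\Theta_{r-1,0}\ge r-1-4\beta_0-2\tau/r\ge r-1-\tau$.
\end{proof}

The other densities are excluded using graphons, that is, symmetric measurable functions $W\colon[0,1]^2\to[0,1]$. From here on, integrals and norms refer to Lebesgue measure. Write $W=W^+-W^-$ for the decomposition of the integral operator $W$ into its positive and negative spectral parts.

\begin{lemma}\label{lem:graphon}
Let $r\ge3$, and let $W$ be a graphon in which $K_{r+1}$ has density zero. If $\int W-\norm{W^-}^2\ge\sigma^2$, then $\int W=\sigma$.
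\end{lemma}

\begin{proof}
Sample $N$ independent uniform points and list them as $z_1<\dots<z_N$. Let $W_N$ be the step function on the $N\times N$ grid with value $W(z_i,z_j)$ in cell $(i,j)$ for $i\ne j$, and value $0$ in the diagonal cells. Almost surely the graph $F_N$ formed by the pairs with $W(z_i,z_j)>0$ is $K_{r+1}$-free. Also $\E\norm{W_N-W}_1\to0$. This is clear for continuous $W$, and follows in general by approximation, because $\E\norm{W_N-W'_N}_1\le\norm{W-W'}_1$.

We can therefore fix a sequence with $W_N\to W$ in $L^2$ and with every $F_N$ being $K_{r+1}$-free. Put $X_N=W_N^+$, and let $M_N=X_N^2$ be its pointwise square. As in \cite{LTZ}, $M_N$ is positive semidefinite by the Schur product theorem. Taking the positive part is the projection onto a closed convex cone, so it is $1$-Lipschitz in $L^2$. Hence $X_N\to W^+$ in $L^2$, and $M_N$ converges in $L^1$ to the pointwise square $M$ of $W^+$.

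Regard the probabilities $\kappa$ and $q$ for $F_N$ as step functions, and let $E_N$ be the set where $W_N>0$. Using $W_N^-=X_N-W_N$ and $\kappa-\frac1r=\sigma-q$, and completing the square, we obtain
\begin{equation}\label{eq:five}
\begin{aligned}
\sigma^2-\int W_N+\norm{W_N^-}^2
={}&\sigma\Bigl(\sigma-\int_{E_N}\frac1q\Bigr)\\
&+\int_{E_N}\frac{1-W_N}q\bigl(\sigma(1+W_N)-qW_N\bigr)\\
&+\int_{E_N}\frac q\sigma\Bigl(X_N-\frac{\sigma W_N}q\Bigr)^2\\
&+\int_{E_N^c}\frac q\sigma M_N
+\frac1\sigma\int\Bigl(\kappa-\frac1r\Bigr)M_N .
\end{aligned}
\end{equation}
All five terms on the right are nonnegative. For the first, this is \eqref{eq:harmonic}. For the second, note that $\sigma(1+W_N)-qW_N\ge1-\frac2r\ge\frac13$. The third and fourth are clear. For the fifth, pad the partition with empty sets so that it has $r$ blocks. Then
\begin{equation}\label{eq:blocks}
\int\Bigl(\kappa-\frac1r\Bigr)M_N=\E\sum_i\Bigl\langle\one_{B_i}-\frac1r,\ M_N\Bigl(\one_{B_i}-\frac1r\Bigr)\Bigr\rangle\ge0 .
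\end{equation}
By hypothesis the left side of \eqref{eq:five} has a nonpositive limit, so each of the five terms tends to zero. In particular,
\begin{equation}\label{eq:limits}
\int_{E_N}\frac1q\to\sigma,\qquad \int_{E_N}\frac{1-W_N}q\to0,
\end{equation}
and hence $\one_{E_N}\to W$ in $L^1$.

Let $\varphi_N=\one_{E_N^c}-\frac1r$, which converges in $L^1$ to $\varphi=1-W-\frac1r$. We claim that $\int M_N\varphi_N\to0$. The first pivot is uniform, so the first block contributes
\[
\int_0^1\ip{\varphi_N(u,\cdot)}{M_N\varphi_N(u,\cdot)}\,du
\]
to \eqref{eq:blocks}, and this quantity tends to zero. Apply Cauchy--Schwarz for the form defined by $M_N$, whose $L^1$ norm is bounded, and let $N\to\infty$. For every bounded measurable $g$ we get
\[
\iiint g(u,v)\,M(v,w)\,\varphi(u,w)\,du\,dv\,dw=0 .
\]
Take $g(u,v)=2^j$ if $u$ and $v$ lie in the same dyadic interval of length $2^{-j}$, and $g(u,v)=0$ otherwise. As $j\to\infty$, the averages $\int g(u,v)\varphi(u,w)\,du$ stay bounded and converge to $\varphi(v,w)$ almost everywhere. Thus $\int M\varphi=0$, which proves the claim.

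By the claim and the vanishing of the last two terms of \eqref{eq:five},
\[
\int_{E_N}\kappa M_N=\int\Bigl(\kappa-\frac1r\Bigr)M_N+\int_{E_N^c}qM_N-\int M_N\varphi_N\longrightarrow0 .
\]
On $E_N$ we have the pointwise bounds
\[
\frac{\sigma^2\kappa W_N^2}q\le2\kappa M_N+2q\Bigl(X_N-\frac{\sigma W_N}q\Bigr)^2,
\qquad
\frac{\kappa(1-W_N^2)}q\le\frac{2(1-W_N)}q .
\]
The integrals of both right sides tend to zero, so $\int_{E_N}\kappa/q\to0$. Since $\kappa/q=1/q-1$, it follows from \eqref{eq:limits} that the measure of $E_N$ tends to $\sigma$. Therefore $\int W=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:shift} with $a=0$ covers $r\ge1000$, and Lemma~\ref{lem:triangle} covers $r=2$. Only finitely many values of $r$ remain, and $\Theta_{k,0}$ is nondecreasing in $k$. So it suffices to find some valid $k$ for each fixed $r\ge3$.

Suppose that for every $k$ there is a $K_{r+1}$-free graph $G_k$ with
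\[
2m-\Theta_{k,0}(G_k)>\sigma^2n^2 .
\]
After blowing up, we may assume that each $G_k$ has at least $3r^2$ vertices. Pass to a subsequence converging in cut distance to a graphon $W$ \cite[Theorem~9.23]{Lovasz}. The density of $K_{r+1}$ in $W$ is zero. For each fixed $j$, the $j$th most negative eigenvalue of $G_k$, divided by $n$, converges to that of $W$, with missing eigenvalues read as zero \cite[Section~11.6]{Lovasz}.

Since $\Theta_{j,0}\le\Theta_{k,0}$ for $k\ge j$, the squares of the $j$ most negative eigenvalues of $W$ sum to at most $\int W-\sigma^2$. Letting $j\to\infty$ gives $\int W-\norm{W^-}^2\ge\sigma^2$. By Lemma~\ref{lem:graphon}, $\int W=\sigma$, so $\tau(G_k)\to0$ along the subsequence. For large $k$ this contradicts Lemma~\ref{lem:near}.
\end{proof}

We do not know whether, for all sufficiently large $r$, it is enough to leave out exactly $r-1$ eigenvalues in Theorem~\ref{thm:main}. Lemma~\ref{lem:near} shows that this is so near the Tur\'an density.

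\end{document}
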